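\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universal error bounds for asymptotic expansions]{Universal error bounds for Liouville--Green and steepest descent expansions, and the hypergeometric function with three complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error bounds for asymptotic expansions normally involve quantities that must be estimated afresh for each function. We show that for the two classical methods this step is unnecessary. For the equation $w''=qw$, with $q$ any holomorphic function in a simply connected domain, the $n$th Liouville--Green coefficient is at most $14(n+1)!/(2^nd^{n+1})$, where $d$ is the distance to the turning points and the boundary in the metric $|q|^{1/2}|\d z|$. For every $n$ this is best possible up to the factor $14$. We deduce error bounds that depend on $d$ alone and hold for all orders up to optimal truncation. An analogous theorem is proved for the method of steepest descents with an arbitrary holomorphic phase. As an application, we obtain expansions of the hypergeometric and Legendre functions away from the turning points, with error bounds that are uniform in the complex variable and in all the complex parameters at once.
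\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper, we prove error bounds for Liouville--Green (WKB) and steepest descent expansions in which the constants do not depend on the function being expanded. Our starting point is the work of Nemes and Olde Daalhuis \cite{NOD}. They obtained expansions with computable error bounds for the Legendre functions $P_\nu^\mu$ and $Q_\nu^\mu$ when one of $\nu$, $\mu$ is large, and for $F(a,b;c;z)$ when $c$ is large. If several complex parameters are allowed to grow independently, the turning points move freely and can collide with each other and with the singularities. Estimates made for one configuration at a time do not easily give uniform results in this situation.

A guide to what should be true is Dingle's rule \cite{Dingle}: the late terms of an expansion behave like a factorial divided by a power of the \emph{singulant}, the difference in phase to the nearest turning point or saddle. The rule is ordinarily an asymptotic statement about a fixed function. We show that, as an upper bound, it is an inequality valid for every function and from the first term on. The reason is that the changes of variable underlying both methods are automatically univalent.

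We begin with some notation. Let $q$ be holomorphic in a simply connected domain $G\subset\mathbb C$, and consider
\begin{equation}\label{ode}
\frac{\d^2w}{\d z^2}=q(z)w.
\end{equation}
No large parameter is singled out; all parameters are contained in $q$. Near a point $z_0$ with $q(z_0)\ne0$, put $\xi=\int_{z_0}^z q^{1/2}\d z$ and let $z=h(\xi)$ be the inverse function. We denote by $d(z_0)$ the radius of the largest disc $|\xi|<d(z_0)$ to which $h$ extends holomorphically with values in $G$. Thus $d$ is the distance to the zeros of $q$ and to the boundary of $G$ in the \emph{flat metric} $|\d\xi|$, and it is $1$-Lipschitz in this metric.

The function $W=q^{1/4}w$ satisfies
\begin{equation}\label{lg}
W''=(1+\phi)W,\qquad \phi=-\tfrac12\{h,\xi\},
\end{equation}
where the primes refer to $\xi$ and $\{h,\xi\}$ is the Schwarzian derivative. The Liouville--Green expansion, in exponential form, is
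\begin{equation}\label{formal}
W\sim\exp\bigg(-\xi+\sum_{n=1}^\infty\int_\xi^\infty p_n\,\d\xi\bigg),
\end{equation}
with
\begin{equation}\label{rec}
2p_1=\phi,\qquad 2p_{n+1}=p_n'-\sum_{j=1}^{n-1}p_jp_{n-j}.
\end{equation}
Our main results are described below. They are stated precisely in Sections \ref{SecLG}--\ref{SecHyp}.

\subsection*{Liouville--Green expansions for an arbitrary potential}
For every equation \eqref{ode} and every $n\ge1$,
\[
|p_n|\le\frac{14\,(n+1)!}{2^n d^{\,n+1}},
\]
and for no $n$ can $14$ be replaced by $1$ (Theorem \ref{thm1}). Theorem \ref{thm2} turns this into an explicit error bound. For example, suppose that \eqref{formal} is taken along a path on which $\Re\xi$ is non-decreasing and $d\ge D+\gamma s$, where $s\geq 0$ is flat arc length, $0<\gamma\le1$ and $\gamma D\ge10$. Then the relative error made by omitting the terms with $n\ge N$ is
\begin{equation}\label{simple}
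\O\bigg(\frac{N!}{\gamma\,(2D)^N}\bigg),\qquad 1\le N\le 2D-1,
\end{equation}
with an absolute implied constant. At optimal truncation this is $\O(\gamma^{-1}D^{1/2}\e^{-2D})$. Nothing is assumed about the size or growth of $q$, or about the number and multiplicities of its zeros.

\subsection*{Steepest descent expansions for an arbitrary phase}
Consider $\int\e^{-f(t)}\d t$ over the steepest descent path through a simple saddle of a holomorphic function $f$. Suppose that the singulants of this saddle have modulus at least $D\ge1$ and avoid a sector around the positive real axis. Then the error after $N$ terms, relative to the leading term, is
\[
\O\bigg(\frac{(N+1)^2\,\Gamma(N+\frac12)}{D^N}\bigg),
\]
and the implied constant depends only on the opening of the sector (Theorem \ref{thm3}).

\subsection*{Hypergeometric and Legendre functions for complex parameters}
For the hypergeometric equation, let $D$ be the flat distance from $z$ to the two turning points. We show that, whenever $D$ is large, two of Kummer's solutions form a well-conditioned basis at $z$ and are represented by \eqref{formal} with error $\O(D^{-N})$ (Theorem \ref{thm4}). The implied constant depends on $N$ only, apart from an explicit factor in one of two cases, which accounts for the poles of $F(a,b;c;z)$ as a function of $c$. No relation is imposed between the moduli or the arguments of $a$, $b$, $c$ and $z$. In particular, this covers the Legendre functions when $\nu$ and $\mu$ are both large and complex.

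Like the expansions in \cite{NOD}, ours are elementary. They give no information in the transition regions where $D$ stays bounded.

\subsection*{Earlier asymptotic results}
The general theory of error bounds for Liouville--Green expansions is due to Olver \cite[Chs.\ 6 and 10]{Olver}, and bounds for the exponential form were given by Dunster \cite{Dunster}. These involve integrals of the coefficients, which remain to be estimated for the equation at hand. Section \ref{SecProof2} uses their method. Factorial bounds on coefficients and remainders were proved by Nemes \cite{Nemes} and by Arnold et al.\ \cite{AKKM}, with constants depending on bounds for the potential in a complex domain. Dumas \cite{Dumas}, in his work on projective structures, used the Kraus--Nehari theorem to bound the Schwarzian derivative by $6/d^2$. This is the case $n=1$ of Theorem \ref{thm1}. For general $n$ we estimate the Borel transform of the series $\sum p_n$, which is a complex form of Simon's $A$-amplitude \cite{Simon}. The linear equation we use for it is related to that of Avdonin et al.\ \cite{AMR}, and we estimate its iterates as one does for transformation operators \cite{Marchenko}.

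For steepest descent expansions, Berry and Howls \cite{BH} found an exact formula for the remainder, from which error bounds were derived by Boyd \cite{Boyd} and by Bennett et al.\ \cite{BHNO}. These contain integrals over the contours through the adjacent saddles. The application of coefficient bounds for univalent functions to an inverse branch goes back at least to Smale's study of Newton's method \cite{Smale}.

Large-parameter expansions of $F(a+\eps_1\lambda,b+\eps_2\lambda;c+\eps_3\lambda;z)$ originate with Watson \cite{Watson}. The cases $\eps_j\in\{0,\pm1\}$ were organised by Temme \cite{Temme} and treated uniformly in $z$ in the series of papers ending with \cite{FKOD}. Aoki et al.\ \cite{ATT} identified the hypergeometric function with Borel sums of WKB solutions when its parameters are linear in one large parameter. We know of no earlier error bounds for Kummer's solutions that are uniform in all four complex variables, and of no earlier all-order bounds for either method that are independent of the potential or phase.

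\section{Liouville--Green expansions: error bounds}\label{SecLG}

The first theorem bounds the coefficients and the second bounds the remainder.

\begin{theorem}\label{thm1}
Let $q$ be holomorphic in a simply connected domain $G\subset\mathbb C$, and let $n$ be a positive integer. At every point of $G$ where $q\ne0$,
\begin{equation}\label{coef}
|p_n|\le\frac{14\,(n+1)!}{2^nd^{\,n+1}}.
\end{equation}
For each $n$ there are $G$, $q$ and a point at which $d<\infty$ and $|p_n|=(n+2)\,n!/(2^nd^{\,n+1})$.
\end{theorem}

By a \emph{progressive path} we mean a piecewise smooth path $L$ in $G$, avoiding the zeros of $q$ and parametrised by flat arc length $s\in[0,\infty)$, together with a branch of $\xi$ whose real part is non-decreasing on $L$. We put
\[
V_n=\int_L\frac{|\d\xi|}{d^{\,n+1}}.
\]

\begin{theorem}\label{thm2}
Let $q$ and $G$ be as in Theorem \ref{thm1}, and let $N$ be a positive integer. Let $L$ be a progressive path with $V_1<\infty$ on which $d\ge\max\big(10,\frac12(N+1)\big)$. Then \eqref{lg} has a unique solution such that $\e^\xi W\to1$ and $(\e^\xi W)'\to0$ at the end of $L$. On $L$,
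\begin{equation}\label{trunc}
W=\exp\bigg(-\xi+\sum_{n=1}^{N-1}\int_\xi^\infty p_n\,\d\xi\bigg)(1+R_N),
\end{equation}
where the integrals are taken along $L$ and the remainder term satisfies
\begin{equation}\label{rem}
|R_N|,\ |R_N'|\le\exp\bigg(126\,\e^{19V_1}\frac{(N+1)!}{2^N}V_N\bigg)-1.
\end{equation}
\end{theorem}

If $d\ge D+\gamma s$, then $V_n\le1/(\gamma nD^n)$, and \eqref{simple} follows.

Equations with singular points are handled by passing to the universal cover. Let $\tau\mapsto z(\tau)$ be a covering of a plane domain by a simply connected plane domain. The substitution $\widetilde w=(\d\tau/\d z)^{1/2}w$ transforms
\begin{equation}\label{langer}
\frac{\d^2w}{\d z^2}=\big(q-\tfrac12\{\tau,z\}\big)w
\qquad\text{into}\qquad
\frac{\d^2\widetilde w}{\d\tau^2}=q\,\Big(\frac{\d z}{\d\tau}\Big)^2\widetilde w,
\end{equation}
and it changes neither $\xi$ nor $W$. Both theorems therefore apply to the first equation in \eqref{langer}, with $\phi=-\frac12\{\tau,\xi\}$. For $\tau=\log z$, the additional term is Langer's correction $-1/(4z^2)$.

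\section{Steepest descent expansions: error bounds}

Let $f$ be holomorphic in a domain $G\subset\mathbb C$, with $f(t_0)=f'(t_0)=0$ and $f''(t_0)\ne0$. Let $T$ be a holomorphic solution near $u=0$ of
\[
f(T(u))=u^2,\qquad T(0)=t_0.
\]
For $D>0$ and $0<\vartheta<\frac\pi2$, put
\[
\Omega(D,\vartheta)=\{u:|u|^2<D\}\cup\{u:|\arg u|<\vartheta\}\cup\{u:|\arg(-u)|<\vartheta\}.
\]
We shall assume that $T$ extends holomorphically to $\Omega(D,\vartheta)$ with values in $G$. This means that the curves $\arg f=\text{constant}$ issuing from $t_0$ meet no other saddle, and do not leave $G$, as long as $|f|<D$ or $|\arg f|<2\vartheta$.

\begin{theorem}\label{thm3}
Let $D\ge1$ and $0<\vartheta<\frac\pi2$, and make the assumption above. Let $g$ be holomorphic with $|g|\le M$ on $T(\Omega(D,\vartheta))$. Write $g(T(u))T'(u)=T'(0)\sum_{n\geq 0}b_nu^n$ and $c_n=(\frac12)_nb_{2n}$. Then, for every non-negative integer $N$,
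\[
\int_{T(\mathbb R)}\e^{-f(t)}g(t)\,\d t=\sqrt\pi\,T'(0)\bigg(\sum_{n=0}^{N-1}c_n+r_N\bigg),
\]
where
\begin{equation}\label{sd}
|r_N|\le C(\vartheta)\,M\,(N+1)^2\,\frac{(\frac12)_N}{D^N}
\end{equation}
and $C(\vartheta)$ depends only on $\vartheta$. The factor $(N+1)^2$ cannot be replaced by one of smaller order. If $g=1$, then also $|c_n|\le(2n+1)^2(\frac12)_n/D^n$ for every $n$.
\end{theorem}

\section{Hypergeometric function for complex $a$, $b$ and $c$: error bounds}\label{SecHyp}

Put $\theta_0=c-1$, $\theta_1=a+b-c$, $\theta_\infty=a-b$, and
\[
\Delta(z)=\theta_0^2(1-z)+\theta_1^2z-\theta_\infty^2z(1-z),\qquad q(z)=\frac{\Delta(z)}{4z^2(1-z)^2}.
\]
We assume that none of the seven numbers
\begin{equation}\label{seven}
\theta_0,\quad\theta_1,\quad\theta_\infty,\quad\tfrac12(\theta_0\pm\theta_1\pm\theta_\infty)
\end{equation}
is zero. They may be arbitrarily small. Then $q\,\d z^2$ has two simple zeros and has double poles at $0$, $1$ and $\infty$.

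If $y$ solves the hypergeometric equation, then $w=z^{c/2}(1-z)^{(a+b+1-c)/2}y$ satisfies
\[
\frac{\d^2w}{\d z^2}=(q+q_0)w,\qquad q_0=-\frac{1-z+z^2}{4z^2(1-z)^2}.
\]
This is \eqref{langer}, with $z(\tau)$ the elliptic modular function. Hence $W=\Delta^{1/4}z^{\theta_0/2}(1-z)^{\theta_1/2}y$ satisfies $W''=(1+\phi)W$, where
\[
\phi=\frac{q_0}{q}+\frac{4qq_{zz}-5q_z^2}{16q^3}
\]
is a rational function vanishing at the three poles. The flat metric is complete on $\mathbb C\setminus\{0,1\}$, so $d(z)$ is simply the flat distance from $z$ to the zeros of $\Delta$. If $r$ is the Euclidean distance from $z$ to the set consisting of these zeros and the points $0$ and $1$, then estimating $q$ on the disc of radius $r/2$ about $z$ gives
\[
d(z)\ge\tfrac19\,r\,|q(z)|^{1/2}.
\]

Let $L$ be a path from $z$ to a pole $j\in\{0,1,\infty\}$, with a branch of $\xi$ along it. In a local parameter $\zeta$ at $j$, we have $\xi=-\frac12\theta\log\zeta+(\text{holomorphic})$, where $\theta=\pm\theta_j$. Unless $\theta$ is a negative integer, there is a unique solution $W_L$ such that $\e^\xi W_L$ is holomorphic at $\zeta=0$ and equals $1$ there. It corresponds to a multiple of one of Kummer's six solutions, continued along $L$. The forms $p_n\,\d\xi$ are holomorphic at $\zeta=0$, and we define the remainder $R_N$ of $W_L$ by \eqref{trunc}.

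For example, suppose that $j=0$ and $\theta=c-1$, and let $S$ be the branch of $\Delta^{1/2}$ with $S(0)=c-1$. Then \eqref{trunc} reads
\begin{multline*}
F(a,b;c;z)=\Big(\frac{c-1}{S(z)}\Big)^{1/2}\exp\bigg(\int_0^z\frac{S(t)-\theta_0(1-t)+\theta_1t}{2t(1-t)}\,\d t\bigg)\\
\times\exp\bigg(\sum_{n=1}^{N-1}\int_Lp_n\,\d\xi\bigg)(1+R_N).
\end{multline*}
All the integrands are rational in $t$ and $S(t)$, so the integrals are elementary.

\begin{theorem}\label{thm4}
For every positive integer $N$ there is a constant $C_N$, depending only on $N$, with the following property. Let $a$, $b$, $c$ be complex numbers for which the numbers \eqref{seven} are non-zero, and let $z\in\mathbb C\setminus\{0,1\}$ satisfy $D=d(z)\ge C_N$. Then there are paths $L_1$ and $L_2$ from $z$ to poles, carrying opposite branches of $q^{1/2}$ at $z$, such that the remainder of $W_{L_1}$ at $z$ satisfies
\begin{equation}\label{hyp}
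|R_N|,\ |R_N'|\le C_ND^{-N},
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(i)] The remainder of $W_{L_2}$ also satisfies \eqref{hyp}.
\item[(ii)] The two paths coincide and end at a pole $j$ with $\pi|\theta_j|<D/10$. With
\[
\delta=\min\big(1,\dist(\theta_j,\mathbb Z\setminus\{0\})\big),
\]
the remainder of $W_{L_2}$ satisfies $|R_N|,|R_N'|\le C_N\delta^{-1}D^{-N}$, provided that $\delta D^N\ge C_N$.
\end{enumerate}
\end{theorem}

The paths are constructed in Section \ref{SecProof4}. They do not depend on $N$, and each consists of at most two straight pieces in the $\xi$-plane. Some factor like $1/\delta$ is unavoidable in (ii), because one of the two Frobenius solutions at $j$ has in general a pole when $\theta_j$ is a non-zero integer.

The theorem describes every solution of the equation. Normalise $\xi(z)=0$ on both paths, and differentiate with respect to the branch on $L_1$. Once $1/D$ and the two error bounds are small, the values of $(W,W')$ at $z$ for $W_{L_1}$ and $W_{L_2}$ are close to $(1,-1)$ and $(1,1)$. Any solution can then be written as $W=k_1W_{L_1}+k_2W_{L_2}$ with $|k_1|+|k_2|$ comparable to $|W(z)|+|W'(z)|$. Thus no accuracy is lost, relative to this envelope, when the two expansions are combined. For $F(a,b;c;z)$ on any sheet, $k_1$ and $k_2$ are given exactly by Kummer's connection formulae \cite[\S15.10]{DLMF}.

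The Legendre functions of argument $x$ correspond to $z=\frac12(1-x)$ and $(\theta_0,\theta_1,\theta_\infty)=(-\mu,\mu,2\nu+1)$, so that
\[
\d\xi=\frac{\big(\mu^2+(\nu+\frac12)^2(x^2-1)\big)^{1/2}}{x^2-1}\,\d x.
\]

\section{Proof of Theorem \ref{thm1}}

We require two lemmas. The first is a special case of the uniqueness of geodesics for a holomorphic quadratic differential \cite{Strebel}.

\begin{lemma}\label{lem1}
The function $h$ is univalent in the disc $|\xi|<d(z_0)$.
\end{lemma}

\begin{proof}
Since $q(h)h'^2=1$, neither $h'$ nor $q(h)$ vanishes. Suppose that $h$ takes the same value at two points. On the segment joining them, choose two distinct points with the same image at minimal distance, which is possible by local injectivity. The segment between these is mapped onto a Jordan curve that is analytic except at one point. Its interior lies in $G$, because $G$ is simply connected.

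Orient this curve positively. Along its smooth part the tangent turns through $2\pi$ minus the exterior angle, hence through at least $\pi$. As $q\,\d z^2$ has constant argument there, $\arg q$ decreases by at least $2\pi$. This contradicts the argument principle.
\end{proof}

\begin{lemma}\label{lem2}
Let $\phi$ be holomorphic in the unit disc, with
\[
|\phi(\xi)|\le\Phi(|\xi|),\qquad\Phi(x)=\frac{3}{(1-x^2)^2},
\]
and define $p_n$ by \eqref{rec}. Then the series
\[
A(s)=\sum_{n=1}^\infty2^np_n(0)\frac{s^{n-1}}{(n-1)!}
\]
converges in the unit disc, and $|A(s)|\le20/(1-|s|^2)^2$.
\end{lemma}

\begin{proof}
We first linearise the recurrence. With a formal variable $k$, write
\[
Y=\exp\bigg(-\sum_{n=1}^\infty k^{-n}\int_0^\xi p_n\,\d\xi\bigg)=\sum_{n=0}^\infty\frac{v_n(\xi)}{(2k)^n}.
\]
By \eqref{rec}, $Y''-2kY'=\phi Y$. Hence $v_0=1$ and $v_{n+1}'=v_n''-\phi v_n$. Moreover, $v_n(0)=0$ and $v_n'(0)=-2^np_n(0)$ for $n\ge1$. The formal power series in two variables
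\[
H(s,t)=\sum_{n=0}^\infty v_{n+1}(s-t)\frac{t^n}{n!}
\]
therefore satisfies $H_{st}=-\phi(s-t)H$, $H_s(s,0)=-\phi(s)$, $H(t,t)=0$ and $H_s(s,s)=-A(s)$. On integrating, we find
\begin{align}
H(s,t)&=-\int_t^s\phi(x)\,\d x-\int_t^s\int_0^t\phi(x-y)H(x,y)\,\d y\,\d x,\label{volterra}\\
A(s)&=\phi(s)+\int_0^s\phi(s-y)H(s,y)\,\d y.\label{Aeq}
\end{align}
Iteration of \eqref{volterra} gives $H=\sum_{m\ge0}H_m$, where $H_0=-\int_t^s\phi$ and $H_m$ vanishes to order at least $2m+1$ at the origin.

Now take $|s|<1$ and $t=\lambda s$ with $0\le\lambda\le1$, and integrate along straight segments. Each $H_m(s,\lambda s)$ is then holomorphic in $s$ and involves only the values of $\phi$ on the segment $[0,s]$. The estimates below use only the inequality $|\phi|\le\Phi$ on that segment, so we write them for $0\le t\le s<1$. Put
\[
Q(s)=\int_0^s\Phi(x)\,\d x,\qquad E(s,t)=\int_{s-t}^sQ(x)\,\d x.
\]
We claim that $|H_m(s,t)|\le Q(s)E(s,t)^m/m!$. This is clear for $m=0$. Since $Q(x)$ and $E(x,y)$ increase with $x$, and $\int_t^s\Phi(x-y)\,\d x\le Q(s-y)$ for $y\le t$, the claim for $m$ gives
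\[
|H_{m+1}(s,t)|\le Q(s)\int_0^tQ(s-y)\frac{E(s,y)^m}{m!}\,\d y=Q(s)\frac{E(s,t)^{m+1}}{(m+1)!}.
\]
It follows that $\sum H_m(s,\lambda s)$ converges uniformly in $\lambda$ and locally uniformly in $|s|<1$. Thus \eqref{Aeq} defines a holomorphic function whose Taylor series is $A$, and
\begin{equation}\label{Amaj}
|A(s)|\le\Phi(s)+Q(s)\int_0^s\Phi(x)\exp\bigg(\int_x^sQ\bigg)\d x.
\end{equation}

To estimate the right-hand side, put $s=\tanh U$ and $x=\tanh u$. Then
\[
\Phi(x)=3\cosh^4u,\qquad Q(x)=\tfrac32(\sinh u\cosh u+u),\qquad\int_0^xQ=\tfrac32u\tanh u,
\]
and \eqref{Amaj} becomes
\[
\frac{|A(s)|}{\Phi(s)}\le1+\tfrac32\big(\tanh U+U\sech^2U\big)J,\qquad
J=\frac{\e^{\frac32U\tanh U}}{\cosh^2U}\int_0^U\e^{-\frac32u\tanh u}\cosh^2u\,\d u.
\]
The function $\tanh U+U\sech^2U$ is largest where $U\tanh U=1$. Its value there is $U$, which is less than $1.2$. Also,
\[
0\le u-u\tanh u=\frac{2u}{\e^{2u}+1}<0.28.
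\]
Consequently,
\[
J\le4\e^{0.42}\e^{-U/2}\int_0^U\e^{-3u/2}\cosh^2u\,\d u
\le\e^{0.42}\e^{-U/2}\Big(2\e^{U/2}-2+\tfrac43+\tfrac27\Big)<3.06.
\]
Hence $|A|\le6.51\,\Phi$, which proves the lemma.
\end{proof}

We can now prove \eqref{coef}. Replacing $\phi(\xi)$ by $r^2\phi(r\xi)$ multiplies $p_n(0)$ by $r^{n+1}$. By Lemma \ref{lem1}, it therefore suffices to prove that $2^n|p_n(0)|\le14(n+1)!$ when $h$ is univalent in the unit disc. The Kraus--Nehari inequality \cite[Ch.\ 8]{Duren} states that in this case $|\{h,\xi\}|\le6/(1-|\xi|^2)^2$. Thus Lemma \ref{lem2} applies. In the original scale we also have
\begin{equation}\label{p1}
|p_1|\le\frac{3}{2d^2}.
\end{equation}
For $n\ge2$, Cauchy's inequality on the circle $|s|=(n-1)/(n+1)$ yields
\[
\frac{2^n|p_n(0)|}{(n+1)!}\le\frac54\Big(\frac{n+1}{n-1}\Big)^{n-1}\Big(\frac{n+1}{n}\Big)^3.
\]
For $n=2,\dots,6$, the right-hand side is less than $12.7$, $11.9$, $11.4$, $11$ and $10.7$, respectively. For $n\ge7$, it is less than $\frac54\e^2(\frac87)^3<14$.

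For the last assertion, take the univalent function $h(\xi)=\xi(1-\xi^{n+1})^{-2/(n+1)}$. Let $G$ be the image of the unit disc, and define $q$ by $q(h)=h'^{-2}$. Then $d(0)=1$ and $\phi=-n(n+2)\xi^{n-1}+\O(\xi^{2n})$. By \eqref{rec}, $p_n-2^{-n}\phi^{(n-1)}$ is a polynomial without constant term in the derivatives of $\phi$ of order less than $n-1$. These vanish at $0$, so $|p_n(0)|=(n+2)\,n!/2^n$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{SecProof2}

Denote the right-hand side of \eqref{coef} by $m_n$, the exponential factor in \eqref{trunc} by $W_N$, and $\sum_{n=1}^{N-1}p_n$ by $P$. Since $m_{n+1}/m_n=(n+2)/(2d)$, we have $m_1\ge\dots\ge m_N$. From \eqref{p1} and $d\ge10$,
\begin{equation}\label{Pest}
|P|\le\frac{3}{2d^2}+m_2+m_3+2d\,m_4=\frac{3}{2d^2}+\frac{21}{d^3}+\frac{252}{d^4}\le\frac{6.2}{d^2}.
\end{equation}
We have $W_N'=-(1+P)W_N$. By \eqref{rec}, $W_N''=(1+\phi+\chi)W_N$, where
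\[
\chi=-2p_N+\sum_{\substack{1\le j,l\le N-1\\ j+l\ge N}}p_jp_l.
\]
The absolute value of the last sum is at most
\[
\sum_{j=1}^{N-1}j\,m_jm_{N-j}=\frac N2\sum_{j=1}^{N-1}m_jm_{N-j}
=\frac{7N(N+2)}{d}\,m_N\sum_{j=1}^{N-1}\binom{N+2}{j+1}^{-1}.
\]
On separating the two extreme terms, we see that the sum of the reciprocal binomial coefficients is at most $10/((N+1)(N+2))$. Therefore
\begin{equation}\label{chiest}
|\chi|\le\Big(2+\frac{70}{d}\Big)m_N\le\frac{126\,(N+1)!}{2^Nd^{\,N+1}}.
\end{equation}

The function $W=W_N(1+R)$ solves \eqref{lg} if and only if
\begin{equation}\label{Req}
(W_N^2R')'=-\chi W_N^2(1+R).
\end{equation}
We solve this equation along $L$ in the form
\begin{equation}\label{Rint}
R(\xi)=-\int_\xi^\infty K(\xi,\eta)\chi(\eta)(1+R(\eta))\,\d\eta,\qquad
K(\xi,\eta)=\int_\xi^\eta\frac{W_N(\eta)^2}{W_N(v)^2}\,\d v.
\end{equation}
Let $Z(v)$ be the last integrand, and put $x=6.2V_1$. Since $L$ is progressive, \eqref{Pest} gives $|Z|\le\e^{2x}$. Since $Z'=2(1+P)Z$,
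\[
K(\xi,\eta)=\tfrac12\big(1-Z(\xi)\big)-\int_\xi^\eta PZ\,\d v.
\]
Thus $|K|$ and $|\partial K/\partial\xi|$ are both at most $(1+x)\e^{2x}\le\e^{19V_1}$. Successive approximation in \eqref{Rint} now produces a solution with
\[
|R|,\ |R'|\le\exp\bigg(\e^{19V_1}\int_\xi^\infty|\chi\,\d\eta|\bigg)-1.
\]
Together with \eqref{chiest}, this is \eqref{rem}.

Because $d$ is Lipschitz and $V_1<\infty$, we have $d\to\infty$ along $L$. Hence $P\to0$, and $W$ satisfies the stated conditions at the end of $L$. The Wronskian of two solutions satisfying these conditions is $o(\e^{-2\xi})$, and so it vanishes. This proves uniqueness and completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

We first show that $T$ is univalent in $\Omega(D,\vartheta)$. If $T(u)=T(\tilde u)$ with $\tilde u\ne u$, then $\tilde u=-u\ne0$. Since $f'(T(u))T'(u)=2u$, the function $f$ is injective near $T(u)$. It follows that $T(v)=T(-v)$ near $u$, and hence throughout the connected symmetric domain $\Omega(D,\vartheta)$. This contradicts $T'(0)\ne0$.

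The function
\[
\psi(v)=\frac{T(\sqrt D\,v)-t_0}{\sqrt D\,T'(0)}=v+\cdots
\]
is therefore univalent in $\Omega(1,\vartheta)$. By de Branges's theorem \cite{dB}, its $n$th Taylor coefficient is at most $n$ in absolute value. This gives the bound for $c_n$ when $g=1$.

In the rest of this section, $C$ and $\kappa$ depend only on $\vartheta$. We use two classical inequalities \cite[Ch.\ 2]{Duren}. The first is Koebe's: $|\psi''/\psi'|$ is at most $4$ divided by the distance to the boundary. It implies
\begin{equation}\label{koebe}
|\psi'(v)|\le C(1+|v|)^\kappa,\qquad|\arg(\pm v)|\le\tfrac12\vartheta.
\end{equation}
The second is Littlewood's: the mean of $|\psi|$ on $|v|=r<1$ is at most $r/(1-r)$. By Cauchy's formula on circles of radius $\frac12(1-r)$, it implies
\begin{equation}\label{little}
\frac1{2\pi}\int_0^{2\pi}|\psi'(r\e^{\im t})|\,\d t\le\frac4{(1-r)^2}.
\end{equation}

Let $B(v)=g(T(\sqrt D\,v))\psi'(v)$, and suppose that $2N\ge\kappa+1$. Put $r=1-1/(2N+2)$, and let $\Gamma$ be the boundary of $\Omega(r^2,\frac12\vartheta)$. For real $v$, \eqref{koebe} justifies the formula
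\[
B(v)-\sum_{n=0}^{2N-1}b_nD^{n/2}v^n=\frac{v^{2N}}{2\pi\im}\int_\Gamma\frac{B(w)}{w^{2N}(w-v)}\,\d w.
\]
On $\Gamma$ we have $|w-v|\ge|w|\sin\frac12\vartheta$, and $r^{-2N}\le\e$. Using \eqref{little} on the two arcs and \eqref{koebe} on the four rays, we find that the right-hand side is at most $CM(N+1)^2v^{2N}$ in absolute value. We put $v=u/\sqrt D$, multiply by $\pi^{-1/2}\e^{-u^2}$ and integrate over the real line. This gives \eqref{sd}.

Let $N_0$ be the least value of $N$ just treated. For $n<N_0$, \eqref{little} with $r=\frac12$ gives $|c_n|\le CMD^{-n}$. Since $D\ge1$, the identity $r_N=c_N+\dots+c_{N_0-1}+r_{N_0}$ proves \eqref{sd} for $N<N_0$.

Finally, we show that the order $(N+1)^2$ is attained. Let $\psi$ be a normalised conformal map of $\Omega(1,\vartheta)$ onto the plane slit along a ray, taking the boundary point $\im$ to infinity. By reflection, $\psi$ has a double pole at $\im$. After subtraction of the principal part it is bounded in the unit disc, so its $n$th Taylor coefficient has exact order $n$. Take $f=D(\psi^{-1})^2$ and $g=1$. For large $N$, the quantity $D^N|c_N|/(\frac12)_N$ is then at least a positive constant times $N^2$, and $r_N/c_N\to1$ as $D\to\infty$. This completes the proof of Theorem \ref{thm3}.

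\section{Proof of Theorem \ref{thm4}}\label{SecProof4}

In view of Theorem \ref{thm2}, the main task is to find paths that keep away from the turning points, uniformly in the parameters. In this section, $C$ denotes constants depending only on $N$.

\subsection*{Decomposition of the sphere}
Put $\beta=\frac16$, so that $\beta<\frac{\pi}{16}$. Consider the imaginary axis, together with the lines joining $0$ to $\im$ times the numbers \eqref{seven}. There are at most eight of these lines. Hence there is an open interval of angles $\alpha\in(-\frac\pi2,\frac\pi2)$ for which $\e^{\im\alpha}\mathbb R$ makes an angle greater than $\beta$ with each of them. We call the curves $\Im(\e^{-\im\alpha}\xi)=\text{constant}$ \emph{trajectories}. We fix $\alpha$ in this interval so that no trajectory runs from a zero to a zero, which excludes only countably many values.

We use the following standard facts about a quadratic differential with simple zeros, double poles and no such trajectories \cite[\S\S3.4--3.5]{BS}. Three trajectories, called separatrices, leave each zero, and they end at poles. They divide the surface into infinite flat strips, each having one zero on each of its two sides. If one trajectory is chosen in each strip, these form a triangulation, possibly with self-folded triangles. Its vertices are the poles, and each triangle contains one zero.

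In our case there are two triangles and three strips. In each strip we use the coordinate $x+\im y=\pm\e^{-\im\alpha}\xi$. We call the segment joining the two zeros on its sides its \emph{diagonal}, and represent it by a vector $v$ with $\Im v>0$. Thus $\Im v$ is the width of the strip.

The diagonals cut the strips into six half-strips. Those ending at the pole $j$ are glued cyclically along separatrices, and we call their union the \emph{funnel} at $j$. If $x$ increases towards the pole, the universal cover of a funnel is a region $x\ge X(y)$. Its boundary is a periodic polygonal line, made up of diagonals, whose vertices are zeros. The period is the sum of the diagonals of the half-strips in the funnel. By taking a residue, it is also equal to
\[
\varpi_j=\pm\e^{-\im\alpha}\pi\im\theta_j,\qquad\Im\varpi_j>0.
\]

Up to relabelling the poles, there are two triangulations. In the first, each pair of poles is joined by an edge, and the periods are $v_1+v_2$, $v_2+v_3$ and $v_1+v_3$. In the second, both triangles are self-folded, and the periods are $v_1$, $v_2$ and $v_1+v_2+2v_3$. On solving these equations, we see that every diagonal is $\pm\e^{-\im\alpha}\pi\im$ times one of the numbers \eqref{seven}. By the choice of $\alpha$,
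\begin{equation}\label{angle}
\Im v\ge|v|\sin\beta,
\end{equation}
and so $|X'|\le\cot\beta$. The distance from a point of the covered funnel to its boundary is a lower bound for $d$. Therefore
\begin{equation}\label{cone}
d\ge(x-X(y))\sin\beta.
\end{equation}

\subsection*{The first solution}
Choose a closed funnel containing $z$, and centre its coordinates $(x,y)$ at $z$. Let $L_1$ be the ray $x\ge0$, $y=0$, with the branch $\xi=\e^{\im\alpha}(x+\im y)$. This path is progressive. By \eqref{cone},
\[
d\ge\max(D-x,\,x\sin\beta)\quad\text{on }L_1.
\]
Hence $d\ge D/C$ on $L_1$, $V_1\le C/D$ and $V_N\le C/D^N$. For $D\ge C$, Theorem \ref{thm2} gives a solution satisfying \eqref{hyp}.

It remains to identify this solution. Since $\e^{-\xi}\to0$ along $L_1$, the exponent $\theta$ defined in Section \ref{SecHyp} is not a negative real number. Thus $W_{L_1}$ exists. It satisfies the conditions of Theorem \ref{thm2} at the end of $L_1$, and so it is the solution just found.

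\subsection*{The second solution: case (i)}
The coordinates $(x,y)$ extend to the disc of radius $D$ about $z$, which is mapped into the surface by a local isometry avoiding the zeros. Put $\eps=\frac18\sin\beta$. The separatrices cut the segment
\[
\sigma=\{x=0,\ 0\le y\le\eps D\}
\]
into finitely many pieces, each of which lies in a strip.

Suppose that some piece has length at least $\eps D/8$, and let $(0,y_0)$ be its midpoint. Let $L_2$ run straight from $(0,0)$ to $(-D/2,y_0)$, and then follow the trajectory $y=y_0$ to a pole in the direction of decreasing $x$. We take the branch $\xi=-\e^{\im\alpha}(x+\im y)$. On $L_2$, $\arg\d\xi$ differs from $\alpha$ by at most $2\eps<\beta$, so $L_2$ is progressive.

On the first part of $L_2$ we have $d\ge D/3$. The second part stays at distance at least $\eps D/16$ from both sides of its strip. By \eqref{cone}, it satisfies
\[
d\ge\max(\eps D/16,\ t\sin\beta),
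\]
where $t$ is the distance along the full trajectory from its crossing with the diagonal. Again $d\ge D/C$, $V_1\le C/D$ and $V_N\le C/D^N$. The argument used for $L_1$ now shows that (i) holds.

\subsection*{The second solution: case (ii)}
Suppose instead that all the pieces of $\sigma$ are shorter than $\eps D/8$. Then the first piece is followed by at least seven pieces that cross their strips completely. By \eqref{angle}, the diagonals of these strips are shorter than $D/64$. Since $d\ge(1-\eps)D$ on $\sigma$, the segment $\sigma$ meets none of these diagonals.

The seven pieces therefore lie in consecutive half-strips of a single funnel. As there are only six half-strips altogether, they visit every half-strip of this funnel. The first piece adjoins a separatrix of the same funnel, so it lies in one of the same strips and, for the same reason, in the same funnel. This is therefore the funnel used for $L_1$. Call its pole $j$. One period of its boundary has length less than $6D/64$, and in particular $\pi|\theta_j|<D/10$.

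On the cover of the funnel, let $\rho$ be the signed distance from a line through a vertex parallel to the period, taken positive towards the pole. The boundary lies in $|\rho|\le D/20$. Thus the half-plane $\Pi=\{\rho\ge D/4\}$ lies in the cover, and $d\ge\frac45\rho$ on $\Pi$. By moving from $z$ along the normal to the boundary and then to a vertex, we obtain $D\le\rho(z)+D/20+D/64$. Hence $z\in\Pi$.

Let $L_2$ be $L_1$ with the opposite branch of $\xi$. We may assume that $\delta>0$, so that $W_{L_2}$ exists. Write $W_{L_2}=W_{N+1}(1+R)$ in the notation of Section \ref{SecProof2}, with $N+1$ in place of $N$. Choose the sign in $\omega=\pm\pi\im\theta_j$ so that $\Re\omega\ge0$. The functions $\e^\xi W_{N+1}$ and $R$ are holomorphic at the pole, and $R$ vanishes there. Thus both are $\omega$-periodic on $\Pi$, the number $\|R\|=\sup_\Pi|R|$ is finite, and $R\to0$ as $\rho\to\infty$.

Integrating \eqref{Req} over one period, we obtain
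\[
R'(\xi)=\frac1{1-\e^{-2\omega}}\int_\xi^{\xi+\omega}\frac{W_{N+1}(\eta)^2}{W_{N+1}(\xi)^2}\chi(\eta)(1+R(\eta))\,\d\eta.
\]
The quotient in the integrand is bounded, by \eqref{Pest} and $\Re\omega\ge0$. By \eqref{chiest}, $|\chi|\le C\rho^{-N-2}$. Furthermore,
\[
\frac{|\omega|}{|1-\e^{-2\omega}|}\le\frac{C|\theta_j|}{\min(1,\dist(\theta_j,\mathbb Z))}\le\frac{CD}{\delta},
\]
as is seen by treating $|\theta_j|\le\frac12$ and $|\theta_j|>\frac12$ separately. Consequently,
\[
|R'|\le C\delta^{-1}D\rho^{-N-2}(1+\|R\|).
\]
Integration along the normal from $\rho=\infty$ gives $\|R\|\le C\delta^{-1}D^{-N}(1+\|R\|)$. If $\delta D^N\ge2C$, it follows that $R$ and $R'$ are $\O(\delta^{-1}D^{-N})$ on $\Pi$.

Finally,
\[
1+R_N=(1+R)\exp\bigg(\int_\xi^\infty p_N\,\d\xi\bigg),
\]
and by \eqref{coef} both $p_N$ and its integral are $\O(D^{-N})$ at $z$. Thus (ii) holds, and the proof of Theorem \ref{thm4} is complete.

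\section{Examples}

We conclude with two examples that show how much is lost by using a universal bound for a particular function.

For Airy's equation, $q(z)=z$. With $\xi=\frac23z^{3/2}$, we have $d=|\xi|$ and $\phi=-5/(36\xi^2)$. Table \ref{tab} compares the coefficients with those of the potentials constructed in the proof of Theorem \ref{thm1}, and with \eqref{coef}. For $z>0$ and $L=[z,\infty)$, the estimate \eqref{simple} applies with $\gamma=1$ and $D=\xi$. It gives an optimally truncated error $\O(D^{1/2}\e^{-2D})$, whereas the least term of the Airy series has order $D^{-1/2}\e^{-2D}$. The exponential rate is therefore exact, and one power of $D$ is lost.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{l|c|c|c|c}
\hline\hline
$n$ & $1$ & $2$ & $3$ & $4$\\
\hline
Airy's equation & $5/72$ & $5/72$ & $1105/10368$ & $565/2592$\\
Example of Theorem \ref{thm1} & $3/2$ & $2$ & $15/4$ & $9$\\
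Bound \eqref{coef} & $14$ & $21$ & $42$ & $105$\\
\hline\hline
\end{tabular}
\smallskip
\caption{Values of $|p_n|d^{\,n+1}$, and the universal upper bound.}\label{tab}
\end{table}

For Stirling's series, take $f(t)=\lambda(\e^t-1-t)$ with $\lambda\ge1$, and $g=1$. Theorem \ref{thm3} applies with $D=2\pi\lambda$ and $\vartheta=\frac\pi4$. It gives $r_N=\O\big(N^{5/2}\Gamma(N)/(2\pi\lambda)^N\big)$, whereas the odd terms of the series have order $\Gamma(N)/(2\pi\lambda)^N$. Bounds designed for a single function, such as those in \cite{NOD}, are thus numerically sharper where they apply. The sharpness statements in Theorems \ref{thm1} and \ref{thm3} show that the additional powers of $n$ and $N$ in \eqref{coef} and \eqref{sd} cannot be avoided in bounds that hold for all functions.

\begin{thebibliography}{99}

\bibitem{ATT} T. Aoki, T. Takahashi, M. Tanda, The hypergeometric function, the confluent hypergeometric function and WKB solutions, \emph{J. Math. Soc. Japan} \textbf{73} (2021), 1019--1062.

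\bibitem{AKKM} A. Arnold, C. Klein, J. K\"orner, J. M. Melenk, Optimally truncated WKB approximation for the 1D stationary Schr\"odinger equation in the highly oscillatory regime, arXiv:2401.10141.

\bibitem{AMR} S. Avdonin, V. Mikhaylov, A. Rybkin, The boundary control approach to the Titchmarsh--Weyl $m$-function. I, \emph{Comm. Math. Phys.} \textbf{275} (2007), 791--803.

\bibitem{BHNO} T. Bennett, C. J. Howls, G. Nemes, A. B. Olde Daalhuis, Globally exact asymptotics for integrals with arbitrary order saddles, \emph{SIAM J. Math. Anal.} \textbf{50} (2018), 2144--2177.

\bibitem{BH} M. V. Berry, C. J. Howls, Hyperasymptotics for integrals with saddles, \emph{Proc. Roy. Soc. London Ser. A} \textbf{434} (1991), 657--675.

\bibitem{Boyd} W. G. C. Boyd, Error bounds for the method of steepest descents, \emph{Proc. Roy. Soc. London Ser. A} \textbf{440} (1993), 493--518.

\bibitem{dB} L. de Branges, A proof of the Bieberbach conjecture, \emph{Acta Math.} \textbf{154} (1985), 137--152.

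\bibitem{BS} T. Bridgeland, I. Smith, Quadratic differentials as stability conditions, \emph{Publ. Math. IH\'ES} \textbf{121} (2015), 155--278.

\bibitem{Dingle} R. B. Dingle, \emph{Asymptotic Expansions: Their Derivation and Interpretation}, Academic Press, 1973.

\bibitem{Dumas} D. Dumas, Holonomy limits of complex projective structures, \emph{Adv. Math.} \textbf{315} (2017), 427--473.

\bibitem{Dunster} T. M. Dunster, Liouville--Green expansions of exponential form, with an application to modified Bessel functions, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{150} (2020), 1289--1311.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{FKOD} S. Farid Khwaja, A. B. Olde Daalhuis, Uniform asymptotic expansions for hypergeometric functions with large parameters IV, \emph{Anal. Appl.} \textbf{12} (2014), 667--710.

\bibitem{Marchenko} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.

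\bibitem{Nemes} G. Nemes, On the Borel summability of WKB solutions of certain Schr\"odinger-type differential equations, \emph{J. Approx. Theory} \textbf{265} (2021), 105562.

\bibitem{NOD} G. Nemes, A. B. Olde Daalhuis, Large-parameter asymptotic expansions for the Legendre and allied functions, \emph{SIAM J. Math. Anal.} \textbf{52} (2020), 437--470.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, 1997.

\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \emph{Ann. of Math.} \textbf{150} (1999), 1029--1057.

\bibitem{Smale} S. Smale, The fundamental theorem of algebra and complexity theory, \emph{Bull. Amer. Math. Soc.} \textbf{4} (1981), 1--36.

\bibitem{Strebel} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

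\bibitem{Temme} N. M. Temme, Large parameter cases of the Gauss hypergeometric function, \emph{J. Comput. Appl. Math.} \textbf{153} (2003), 441--462.

\bibitem{Watson} G. N. Watson, Asymptotic expansions of hypergeometric functions, \emph{Trans. Cambridge Philos. Soc.} \textbf{22} (1918), 277--308.

\end{thebibliography}

\end{document}
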